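\documentclass[12pt,letterpaper]{article}
\usepackage{times,amssymb,amsmath,enumerate}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pb}{\vspace{0.3cm}\noindent}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\centerline{\Large A Short Proof of Maximal Injectivity}
\vspace{0.3cm}
\centerline{\Large in Tensor Products of Free Group Factors}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} For $1\le i\le N$, with $N$ finite or infinite,
let $\A_i$ be the subalgebra of the free group factor $L(F(n_i))$ generated
by one of the free generators. J. Shen proved that $\otimes_{i=1}^N\A_i$ is
maximal injective in $\otimes_{i=1}^N L(F(n_i))$. We give a one-page proof
from Arveson's extension theorem and the Schwarz inequality. It rests on a
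Bessel-type inequality satisfied by every injective subalgebra, and it
treats all values of $N$ at once.

\section{Introduction}

A von Neumann algebra $\R$ on a Hilbert space $\K$ is ``injective'' when
some projection of norm one maps $\B(\K)$ onto it. An injective subalgebra
of a von Neumann algebra $\M$ is ``maximal injective'' when no larger von
Neumann subalgebra of $\M$ is injective.

R. Kadison asked in 1967 whether the hyperfinite subfactors of a II$_1$
factor must cover all of its self-adjoint elements. S. Popa [10] showed that
they need not: in a free group factor, the abelian algebra generated by one
free generator is already maximal injective. J. Shen [12, Theorem 4.1]
extended this to tensor products, and so found the same phenomenon in McDuff
factors. The purpose of this paper is to give a simpler proof of Shen's
theorem.

\pb{\bf Theorem } {\em Let $N$ be a positive integer or $\infty$. For each
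$i$, let $F(n_i)$ be a free group of rank $n_i\ge2$ and let $a_i$ be one of
its standard generators. Put $G=\times_{i=1}^N F(n_i)$ and
$\M=L(G)\cong\otimes_{i=1}^N L(F(n_i))$. Then the abelian von Neumann
algebra $\A$ generated by the unitaries $\lambda(a_i)$ is maximal injective
in $\M$, and no hyperfinite subfactor of $\M$ contains it.}

\vspace{0.3cm}
The proof comes down to one inequality. Let $\R$ be {\em any} injective
subalgebra of $\M$, with trace-preserving conditional expectation $E_\R$.
If the $i$-th coordinate of $g\in G$ is not a power of $a_i$, then
\begin{equation}\label{bessel}
  \sum_{k\in\mathbb Z}
  \big\|E_\R\big(\lambda(a_i^k\,g\,a_i^{-k})\big)\big\|_2^2\ \le\ 4 .
\end{equation}
When $\R$ contains $\A$, all the terms of this series are equal. They must
therefore be zero, and this forces $\R=\A$.

Several other routes to the theorem are known. Shen's proof develops Popa's
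asymptotic orthogonality method in an ultrapower, and combines it with the
structure theory of injective algebras and an induction on $N$. That method
was extended in [4] and [6]. Recently L. Cui and M. Ma [5] proved that a
tensor product of two maximal injective subalgebras of separable II$_1$
factors is maximal injective, which reduces the case of finite $N$ to Popa's
theorem.

Shorter routes come from the work of R. Boutonnet and A. Carderi [1]. Their
criterion applies here once one checks that certain invariant measures are
singular to their translates. Its proof uses an $\R$-central state, a measure
on the Stone--\v Cech compactification of $G$, and an approximation of
unitaries by finite Fourier sums. N. Ozawa's variant [8] also applies. It
approximates the central state by trace class operators, and uses a
Powers--St\o rmer type inequality and the Akemann--Ostrand norm formula.

The closest earlier work is the absorption theorem of R. Boutonnet and
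C. Houdayer [2] for amalgamated free products, which yields the theorem when
applied in each coordinate. We take two ideas from it: extending $E_\R$ to a
completely positive map $\Phi$, and compressing a word by projections that
record how reduced words begin. The main step in [2] is to prove that $\Phi$
vanishes on these projections, after which one works in the multiplicative
domain of $\Phi$. That step is carried out with an intertwining theorem; for
groups it could also be done with an invariant state, as in [1]. Our
simplification is to omit it. We need no vanishing theorem, no central or
invariant state, and no module property of $\Phi$. We use only that a state
has total mass at most one on a family of orthogonal projections. The
estimate that makes this possible is an instance of the row-plus-column
decomposition of U. Haagerup and G. Pisier ([7], see also [9]), and the
word combinatorics goes back to R. Powers [11].

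Section 2 lists the textbook facts that we use. Section 3 proves
(\ref{bessel}), and section 4 deduces the theorem.

\section{Preliminaries}

Let $G$ be a discrete group, $\lambda$ its left regular representation, and
$\M=L(G)\subset\B(\ell^2(G))$. Write $\tau$ for the canonical trace and
$\|x\|_2=\tau(x^*x)^{1/2}$. Subalgebras are assumed to contain the identity.
If $H$ is a subgroup of $G$, an element $x\in\M$ lies in $L(H)$ exactly when
its Fourier coefficients $\tau(x\lambda(g)^*)$ vanish for all $g\notin H$.

Each von Neumann subalgebra $\R\subset\M$ has a trace-preserving conditional
expectation $E_\R:\M\to\R$. This is a unital completely positive (u.c.p.)
$\R$-bimodule map. We use three general facts about u.c.p.\ maps, all of
which are in [3, Sections 1.5 and 1.6].

\begin{enumerate}[(a)]
\item (Tomiyama) A projection of norm one from $\B(\K)$ onto a von Neumann
subalgebra is u.c.p.
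\item (Arveson) A u.c.p.\ map from a unital $C^*$-subalgebra of
$\B(\mathcal H)$ into $\B(\K)$ has a u.c.p.\ extension to $\B(\mathcal H)$.
\item (Schwarz) A u.c.p.\ map $\Phi$ satisfies
$\Phi(T)^*\Phi(T)\le\Phi(T^*T)$.
\end{enumerate}

Abelian von Neumann algebras and hyperfinite factors are injective.

\section{Two Technical Lemmas}

\begin{lemma}\label{state}
Let $\R$ be an injective von Neumann subalgebra of $\M=L(G)$. There is a
state $\varphi$ on $\B(\ell^2(G))$ such that
$$\|E_\R(v)\|_2\le\varphi(p)^{1/2}+\varphi(q)^{1/2}$$
whenever $v\in\M$ is a unitary and $p,q\in\B(\ell^2(G))$ are projections
with $(1-p)v(1-q)=0$.
\end{lemma}

\noindent{\bf Proof: } Extend $E_\R$ by (b), and compose the extension with
a norm one projection onto $\R$. By (a), this gives a u.c.p.\ map
$\Phi:\B(\ell^2(G))\to\R$ that agrees with $E_\R$ on $\M$. Put
$\varphi=\tau\circ\Phi$. Since $\tau$ is a trace,
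$\|\Phi(T)\|_2=\|\Phi(T^*)\|_2$. So (c), applied to $T$ and to $T^*$, gives
$$\|\Phi(T)\|_2^2\le\min\{\varphi(T^*T),\ \varphi(TT^*)\}.$$
By hypothesis $v=S+T$, where $S=pv(1-q)$ and $T=vq$. As $SS^*\le p$ and
$T^*T=q$,
$$\|E_\R(v)\|_2\le\|\Phi(S)\|_2+\|\Phi(T)\|_2
  \le\varphi(p)^{1/2}+\varphi(q)^{1/2}.\qquad\text{Q.E.D.}$$

\vspace{0.3cm}
From now on $G=\times_{i=1}^N F(n_i)$. For $N=\infty$ this is the restricted
product, whose group von Neumann algebra is $\otimes_{i=1}^\infty L(F(n_i))$.
We regard each $F(n_i)$ as a subgroup of $G$, and write $g(i)$ for the $i$-th
coordinate of $g\in G$.

\begin{lemma}\label{sum}
Let $\R$ be an injective von Neumann subalgebra of $\M=L(G)$. If $g\in G$
and $g(i)$ is not a power of $a_i$, then inequality {\em (\ref{bessel})}
holds.
\end{lemma}

\noindent{\bf Proof: } Write $a=a_i$. Let $D$ be the set of $h\in G$ such
that the reduced word $h(i)$, which may be empty, does not begin with
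$a^{\pm1}$. The sets $a^kD$, $k\in\mathbb Z$, are pairwise disjoint, so the
projections $p_k$ onto $\ell^2(a^kD)$ are mutually orthogonal. For the state
$\varphi$ of Lemma \ref{state}, every finite sum of the numbers
$\varphi(p_k)$ is thus at most $1$, and hence $\sum_k\varphi(p_k)\le1$.

Write $g=a^rwa^s$, where $w(i)$ is a nonempty reduced word that neither
begins nor ends with $a^{\pm1}$. If $h\notin D$, then $h(i)$ begins with
$a^{\pm1}$, so nothing cancels in $w(i)h(i)$, and $wh\in D$. It follows that
$a^kga^{-k}=a^{k+r}wa^{s-k}$ maps the complement of $a^{k-s}D$ into
$a^{k+r}D$. In other words,
$$(1-p_{k+r})\,\lambda(a^kga^{-k})\,(1-p_{k-s})=0 .$$
Lemma \ref{state} now gives
$$\sum_k\|E_\R(\lambda(a^kga^{-k}))\|_2^2
 \le 2\sum_k\big(\varphi(p_{k+r})+\varphi(p_{k-s})\big)\le4.
 \qquad\text{Q.E.D.}$$

\section{Maximal Injectivity in Tensor Products of Free Group Factors}

Let $H$ be the subgroup of $G$ generated by all the $a_i$, and let
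$\A=L(H)$.

\begin{Th}\label{main}
For $N$ finite or infinite, $\A$ is a maximal injective subalgebra of
$\M=L(G)$, and no hyperfinite subfactor of $\M$ contains $\A$.
\end{Th}

\noindent{\bf Proof: } Being abelian, $\A$ is injective. Let $\R$ be
injective with $\A\subset\R\subset\M$, and let $g\in G\setminus H$. Choose
$i$ such that $g(i)$ is not a power of $a_i$. The unitary $u=\lambda(a_i)$
lies in $\R$, so
$$\|E_\R(\lambda(a_i^kga_i^{-k}))\|_2
 =\|u^kE_\R(\lambda(g))u^{-k}\|_2=\|E_\R(\lambda(g))\|_2
 \qquad(k\in\mathbb Z).$$
These numbers are square summable by Lemma \ref{sum}, so
$E_\R(\lambda(g))=0$. Therefore
$$\tau(x\lambda(g)^*)=\tau\big(xE_\R(\lambda(g))^*\big)=0
 \qquad(x\in\R,\ g\notin H),$$
which says that $\R\subset L(H)=\A$.

A hyperfinite subfactor containing $\A$ would be injective, hence equal to
$\A$. This is impossible, because $\A$ is not a factor. \qquad Q.E.D.

\pb{\bf Remark: } For $N=\infty$, the factor $\M$ is McDuff, being an
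infinite tensor product of II$_1$ factors, so Shen's McDuff examples are
recovered. The proof also allows some $n_i$ to equal $1$. It therefore shows
that $\A\otimes L(\mathbb Z)$ is maximal injective in
$\M\otimes L(\mathbb Z)$, which is the additional assertion of
[12, Proposition 4.1].

\pb{\bf Remark: } Since (\ref{bessel}) does not require $\A\subset\R$, it
also gives a stable form of the argument. Let $\R$ be injective,
$u=\lambda(a_i)$, and $\|u-E_\R(u)\|_2\le\delta$ with $\delta>0$. If $g(i)$
is not a power of $a_i$, then
$$\|E_\R(\lambda(g))\|_2\le4\delta^{1/3}.$$
Indeed, for a contraction $x\in\M$, replacing $u$ by $E_\R(u)$ shows that
$\|E_\R(u^{\pm1}xu^{\mp1})\|_2\le\|E_\R(x)\|_2+2\delta$. So the numbers
$c_k=\|E_\R(u^k\lambda(g)u^{-k})\|_2$ satisfy $|c_{k+1}-c_k|\le2\delta$.
Hence at least $c_0/(4\delta)$ of them are at least $c_0/2$, and
(\ref{bessel}) gives $c_0^3\le64\delta$.

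\vspace{1cm}
\noindent{\bf REFERENCES}

\begin{enumerate}[1.]
\item R. Boutonnet and A. Carderi, ``Maximal amenable von Neumann
subalgebras arising from maximal amenable subgroups,'' Geom. Funct. Anal. 25
(2015), 1688--1705.

\item R. Boutonnet and C. Houdayer, ``Amenable absorption in amalgamated
free product von Neumann algebras,'' Kyoto J. Math. 58 (2018), 583--593.

\item N. Brown and N. Ozawa, ``$C^*$-Algebras and Finite-Dimensional
Approximations,'' Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

\item J. Cameron, J. Fang, M. Ravichandran and S. White, ``The radial masa
in a free group factor is maximal injective,'' J. London Math. Soc. (2) 82
(2010), 787--809.

\item L. Cui and M. Ma, ``Tensor products of maximal injective subalgebras
in separable type II$_1$ factors,'' arXiv:2612.12866.

\item M. Gao, ``On maximal injective subalgebras,'' Proc. Amer. Math. Soc.
138 (2010), 2065--2070.

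\item U. Haagerup and G. Pisier, ``Bounded linear operators between
$C^*$-algebras,'' Duke Math. J. 71 (1993), 889--925.

\item N. Ozawa, ``A remark on amenable von Neumann subalgebras in a tracial
free product,'' Proc. Japan Acad. Ser. A Math. Sci. 91 (2015), 104.

\item G. Pisier, ``Projections from a von Neumann algebra onto a
subalgebra,'' Bull. Soc. Math. France 123 (1995), 139--153.

\item S. Popa, ``Maximal injective subalgebras in factors associated with
free groups,'' Adv. Math. 50 (1983), 27--48.

\item R. Powers, ``Simplicity of the $C^*$-algebra associated with the free
group on two generators,'' Duke Math. J. 42 (1975), 151--156.

\item J. Shen, ``Maximal injective subalgebras of tensor products of free
group factors,'' J. Funct. Anal. 240 (2006), 334--348; arXiv:math/0508305.
\end{enumerate}

\end{document}
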